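\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Main Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{Example}{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\DD}{\mathsf{D}_{12}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\zz}{\mathfrak{z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spin}{Spin}

\title[Module constructions for subgroups of $M_{24}$]{A short proof of Beneish's module construction for subgroups of the largest Mathieu group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a family of subgroups of $M_{24}$, Beneish realized the meromorphic Jacobi forms of Mathieu moonshine as traces on a module built from Clifford and Weyl modules. We make precise the limit in this theorem and give a short proof that uses no results from Conway moonshine. Up to a fixed factor, the trace is a single theta series of rank twelve. One inequality for the norms of its vectors controls all the cusps, and this identifies the trace once a single Fourier coefficient is checked in five cases.
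\end{abstract}

\maketitle

\section{Introduction}

A moonshine conjecture predicts that certain modular objects are the graded traces of a finite group. For the monster, the prediction of Conway and Norton \cite{CN} was confirmed by Borcherds \cite{Bor}, using the vertex operator algebra of Frenkel, Lepowsky, and Meurman \cite{FLM}. Mathieu moonshine began with an observation of Eguchi, Ooguri, and Tachikawa \cite{EOT}. It assigns a mock modular form $H_g(\tau)$ to each $g\in M_{24}$ \cite{Cheng,EH,GHV1,GHV2}, and Gannon \cite{Gannon} showed, without constructing it, that a module with these traces exists.

Duncan and O'Desky \cite{DO} proposed constructing modules for the associated meromorphic Jacobi forms instead. For $M_{24}$ these are
\[
M_g(\tau,z):=\eta^3(\tau)\bigl(H_g(\tau)+\chi(g)\mu(\tau,z)\bigr),
\]
where $\chi$ is the permutation character of degree $24$ and $\mu$ is an Appell--Lerch sum. Let $\widetilde M_g$ be the Fourier expansion of $M_g$ for $0<-\operatorname{Im}z<\operatorname{Im}\tau$. Call $g$ \emph{admissible} if it lies outside the classes 3B, 4C, 6B, 12B, 21A, 21B, 23A, and 23B. An admissible element has at least four cycles, so it automatically fixes a $4$-space in the permutation representation. We prove the following theorem of Beneish \cite{Ben}, whose spaces and operators are defined in Section \ref{module}.

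\begin{theorem}
Let $G$ be a subgroup of $M_{24}$ whose elements are all admissible. Then
$V:=\widetilde A(\mathfrak p)_{\tw}\otimes\W(\mathfrak b)_{\tw}\otimes T$
is an infinite-dimensional, bigraded, virtual $G$-module, and every $g\in G$ satisfies
\[
\lim_{\gamma\to-1}\tr\left(\widehat g_\gamma\,\zz\,\widetilde p(0)\,\gamma^{J_{12}(0)}y^{J(0)}q^{L(0)-c/24}\;\middle|\;V\right)=\widetilde M_g(\tau,z).
\]
\end{theorem}

This formulation spells out three conventions on which the calculation in \cite{Ben} depends.
\begin{enumerate}
\item The class 4C is excluded. It is missing from the list in the displayed theorem of \cite{Ben}, but is excluded in the preceding sentence and in the proof.
\item The limit in \cite{Ben} is evaluated by cancelling a double pole against a double zero that comes from a fixed $4$-space. For this the zero has to move with $\gamma$. Accordingly, $\widehat g_\gamma$ is the spin lift $\widehat g$ times a rotation of that $4$-space, and $\widehat g_{-1}=\widehat g$.
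\item We normalize $J_{12}(0)$ to vanish on ground states. This takes the place of a sign that appears in \cite{Ben} in the projection onto the even twisted sector.
\end{enumerate}
The identity is false if any of the three is dropped; see Remark \ref{conventions}.

The proof in \cite{Ben} compares $T$ with the twisted Conway moonshine module and then appeals to Duncan and Mack-Crane \cite{DMC} for the identification of its traces. Their proof that those traces are Jacobi forms is a case-by-case argument with the invariance groups of Conway moonshine, and they record the agreement with Mathieu moonshine in a table. We bypass the Conway module and prove the required identity directly (Proposition \ref{identity}). The key is Lemma \ref{norm}, an inequality about the eigenvalues of a permutation. Besides the formulas defining $H_g$, we use only classical facts about theta functions, eta quotients, Eisenstein series, spinors, and the genus of $X_0(N)$.

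Several ingredients come from earlier work. The ghost cancellation behind $T$, and the use of theta quotients for its four sectors, are due to Anagiannis, Cheng, and Harrison \cite{ACH}. Our lattice sum reflects the description of the Conway module by the lattice $\DD^+$ \cite{Dun,CDR}, and Furet and Johnson-Freyd \cite{FJF} study twisted sectors by translating that lattice. Constraining a twining genus by its values at cusps is a familiar method \cite{CHVZ,PVZ}. Pavlovic and Zwegers \cite{PZ} recently used a comparison at cusps to prove a different formula for $H_g$ when $1<\operatorname{ord}(g)<10$.

Section \ref{functions} expresses $M_g$ through a theta series. Section \ref{module} obtains the same series as a trace and deduces the Main Theorem.

\section{The functions}\label{functions}

Put $e(x)=e^{2\pi ix}$, $q=e(\tau)$, $y=e(z)$, $\eta=q^{1/24}\prod_{m>0}(1-q^m)$, and
\begin{align*}
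i\theta_1,\ \theta_2&=q^{1/8}y^{1/2}\prod_{m>0}(1\mp y^{-1}q^{m-1})(1\mp yq^m)(1-q^m),\\
\theta_4,\ \theta_3&=\prod_{m>0}(1\mp y^{-1}q^{m-1/2})(1\mp yq^{m-1/2})(1-q^m).
\end{align*}
We often suppress $\tau$. The standard weak Jacobi forms of index one are
\begin{align*}
\phi_{-2,1}&=-\theta_1^2/\eta^6=(y-2+y^{-1})+(-2y^2+8y-12+8y^{-1}-2y^{-2})q+\cdots,\\
\phi_{0,1}&=(y+10+y^{-1})+(10y^2-64y+108-64y^{-1}+10y^{-2})q+\cdots.
\end{align*}
With $\mu=-iy^{1/2}\theta_1^{-1}\sum_{m\in\Z}(-y)^mq^{m(m+1)/2}/(1-yq^m)$, the functions $H_g$ are defined \cite[\S3]{CD} by
\[
2\phi_{0,1}=\frac{\theta_1^2}{\eta^3}(24\mu+H_e),\qquad H_g=\frac{\chi(g)}{24}H_e-\frac{F_g}{\eta^3},
\]
where $F_g$ is given in Table \ref{data} for admissible $g$. By definition, then,
\begin{equation}\label{MZ}
M_g=\frac{\eta^6}{\theta_1^2}\,Z_g,\qquad\text{where}\quad Z_g:=\frac{\chi(g)}{12}\phi_{0,1}+F_g\,\phi_{-2,1}.
\end{equation}

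\begin{table}[ht]
\[
\begin{array}{llrl}
\text{class}&\text{cycle shape}&n|\rho|^2&F_g\\ \hline
\text{1A}&1^{24}&0&0\\
\text{2A}&1^82^8&2&16\Lambda_2\\
\text{3A}&1^63^6&2&6\Lambda_3\\
\text{4B}&1^42^24^4&4&4(\Lambda_4-\Lambda_2)\\
\text{5A}&1^45^4&4&2\Lambda_5\\
\text{6A}&1^22^23^26^2&6&2(\Lambda_6-\Lambda_3-\Lambda_2)\\
\text{7AB}&1^37^3&6&\Lambda_7\\
\text{8A}&1^22^14^18^2&8&\Lambda_8-\Lambda_4\\
\text{11A}&1^211^2&10&2(\Lambda_{11}-11\eta_1^2\eta_{11}^2)/5\\
\text{14AB}&1^12^17^114^1&14&(\Lambda_{14}-\Lambda_7-\Lambda_2-14\eta_1\eta_2\eta_7\eta_{14})/3\\
\text{15AB}&1^13^15^115^1&14&(\Lambda_{15}-\Lambda_5-\Lambda_3-15\eta_1\eta_3\eta_5\eta_{15})/4\\ \hline
\text{2B}&2^{12}&3&2\eta_1^8/\eta_2^4\\
\text{4A}&2^44^4&5&2\eta_2^8/\eta_4^4\\
\text{10A}&2^210^2&11&2\eta_1^3\eta_2\eta_5/\eta_{10}\\
\text{12A}&2^14^16^112^1&13&2\eta_1^3\eta_4^2\eta_6^3/(\eta_2\eta_3\eta_{12}^2)
\end{array}
\]
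\caption{The admissible classes. Here $\eta_m=\eta(m\tau)$ and $\Lambda_m=mq\frac{d}{dq}\log(\eta_m/\eta_1)$.}\label{data}
\end{table}

Fix an admissible $g$ of order $n$. The cycle shapes show that its powers are admissible. Let $N=n$ if $\chi(g)>0$ and $N=2n$ otherwise. Throughout this section $\sigma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ lies in $SL_2(\Z)$. The function $F_g$ is a holomorphic modular form with $F_g|_2\sigma=e(cd/N)F_g$ whenever $n\mid c$ \cite[\S3]{CD}. This multiplier is $\pm1$, and the constant term of $F_g$ is $2-\chi(g)/12$.

\begin{Lemma}\label{Fcusp}
If $n\nmid c$, then $(F_g|_2\sigma)(i\infty)=-\chi(g)/12$.
\end{Lemma}

\begin{proof}
Recall that $(\Lambda_m|_2\sigma)(i\infty)=(\gcd(c,m)^2-m)/24$, and that $\prod\eta_m^{r_m}$ vanishes at $a/c$ if $\sum r_m\gcd(c,m)^2/m>0$. If $\chi(g)>0$, the coefficients of the $\Lambda_m$ in $F_g$ (including $\Lambda_1=0$) are proportional to the M\"obius function of $n/m$. So the terms $\gcd(c,m)^2$ cancel when $n\nmid c$, and the remaining terms sum to $-\chi(g)/12$. For 2B, 4A, 10A, and 12A, as $\gcd(c,n)$ runs over the proper divisors of $n$, the sums for the eta quotients are $(6)$, $(3,12)$, $(\frac{18}5,\frac{24}5,6)$, and $(3,4,3,8,12)$. All are positive.
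\end{proof}

Write the eigenvalues of $g\in SO(24)$ as $e(\pm\rho_i)$, with $\rho\in[0,\frac12]^{12}$ and $\rho_1=\rho_2=0$. Summing squares over the cycle lengths $k$ gives
$|\rho|^2=1+\frac1{12}\sum_{k\text{ even}}\frac1k-\frac1{24}\sum_{k\text{ odd}}\frac1k$,
and hence the third column of the table. Let $\DD$ be the lattice of vectors in $\Z^{12}$ with even coordinate sum, or equivalently with even norm. That column shows that
\begin{equation}\label{rho}
n\rho\in\DD,\qquad\text{and}\qquad c|\rho|^2/2\equiv c/N\pmod 1\quad\text{if }n\mid c.
\end{equation}
Let $U$ be the orthogonal complement of a real $4$-space fixed by $g$, and put
\[
C:=\prod_{i=3}^{12}2\cos\pi\rho_i=\sqrt{\det(1+g\mid U)},\qquad D:=\prod_{i=3}^{12}2\sin\pi\rho_i=\sqrt{\det(1-g\mid U)}.
\]
Both are integers. Indeed, suppose $g$ has $2\ell$ cycles. Then $C=2^{\ell-2}$ for odd $n$ and $C=0$ for even $n$. Also $D=0$ unless $\ell=2$, in which case $D^2$ is the product of the cycle lengths and $D=N$.

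For $v\in\CC^{12}$ let $P_j(v):=\eta^{-12}\prod_{i=1}^{12}\theta_j(v_i)$. The Jacobi triple product gives
\begin{equation}\label{Theta}
\Theta(\tau,v):=\tfrac12(P_1-P_2+P_3-P_4)=\eta^{-12}\sum_{\lambda\in S}(-1)^{2\lambda_1}q^{|\lambda|^2/2}e(\lambda\cdot v),
\end{equation}
where $S$ is the set of vectors in $\Z^{12}\cup(\Z+\frac12)^{12}$ with odd coordinate sum. Put $u=(1,1,0,\dots,0)$ and
\[
\psi_g(\tau,z):=\Theta(\tau,zu+\rho).
\]
The behavior of $\psi_g$ at the cusps comes down to the following inequality.

\begin{Lemma}\label{norm}
For $\lambda\in S$ and $c\in\Z$ we have $|\lambda+c\rho|^2\geq1$. If equality holds and $\lambda_1+\lambda_2\neq0$, then $n\mid c$.
\end{Lemma}

\begin{proof}
Let $x=\lambda+c\rho$ and $h=g^c$. If $\lambda$ is half-integral, the $e(\pm x_i)$ are the eigenvalues of $-h$. A $k$-cycle of $h$ accounts for the eigenvalues $e(j/k-1/2)$ with $0\le j<k$, and
$\sum_j(j/k-1/2)^2=k/12+1/(6k)$.
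Summing over the cycles gives $2|x|^2>24/12$.

If $\lambda$ is integral, the $e(\pm x_i)$ are the eigenvalues of $h$. Let $m$ be the order of $h$ and $\rho'\in[0,\frac12]^{12}$ its vector of angles. A signed permutation of coordinates takes $x$ to $\rho'+\nu$ for some $\nu\in\Z^{12}$, so
\[
|x|^2=|\rho'|^2+\sum_i\nu_i(\nu_i+2\rho'_i),
\]
and every summand is nonnegative. If $m$ is even, then $|\rho'|^2\ge1$ by the table. If $m$ is odd, then $|\rho'|^2=1-1/m$. In that case \eqref{rho} gives $m\rho'\in\DD$ and $mx=m\lambda+mc\rho\notin\DD$, so $\nu\ne0$. Since $2\rho_i'\le1-1/m$, some summand is at least $1/m$.

Finally, suppose $|x|^2=1$ and $\lambda_1+\lambda_2\ne0$. Then $\lambda$ is integral, one of $x_1,x_2$ is a nonzero integer, and all other coordinates of $x$ vanish. Hence $h=1$.
\end{proof}

\begin{Proposition}\label{identity}
For every admissible $g$ we have $\psi_g=Z_g$.
\end{Proposition}

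\begin{proof}
\emph{Modularity.} The map $\tau\mapsto\tau+1$ fixes $P_1$ and $P_2$ and exchanges $P_3$ with $-P_4$. Up to the common factor $e(v\cdot v/2\tau)$, the map $(\tau,v)\mapsto(-1/\tau,v/\tau)$ fixes $P_1$ and $P_3$ and exchanges $P_2$ with $P_4$. Therefore
$\Theta\bigl(\sigma\tau,\frac v{c\tau+d}\bigr)=e\bigl(\frac{c\,v\cdot v}{2(c\tau+d)}\bigr)\Theta(\tau,v)$
for all $\sigma$. Take $v=zu+(c\tau+d)\rho$. For the slash action of weight zero and index one, we get
\begin{equation}\label{slash}
\psi_g|\sigma=e(cd|\rho|^2/2)\,\eta^{-12}\sum_{\lambda\in S}(-1)^{2\lambda_1}e(d\lambda\cdot\rho)\,y^{\lambda_1+\lambda_2}q^{|\lambda+c\rho|^2/2}.
\end{equation}
If $n\mid c$, then by \eqref{rho} we may replace $\lambda$ with $\lambda-c\rho$, and the right side becomes $e(cd/N)\Theta(\tau,zu+d\rho)$. As $n\lambda\cdot\rho\in\Z$, the series $\Theta(\tau,zu+d\rho)$ is the Galois conjugate of $\psi_g$ under $e(1/n)\mapsto e(d/n)$. But $\psi_g$ has rational coefficients, because the product formulas involve $\rho$ only through $C$, $D$, and the characteristic polynomial of $g$ on $U$. Thus
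\begin{equation}\label{mult}
\psi_g|\sigma=e(cd/N)\psi_g\qquad\text{if }n\mid c.
\end{equation}

\emph{Cusps.} For each $\tau$, the functions $\theta_j(z)^2$ lie in the two-dimensional space of theta functions of index one, which is spanned by $\phi_{0,1}$ and $\phi_{-2,1}$. So
$\psi_g=\frac{\alpha}{12}\phi_{0,1}+f\phi_{-2,1}$
for holomorphic functions $\alpha(\tau)=\psi_g(\tau,0)$ and $f(\tau)$, and these satisfy \eqref{mult} in weights $0$ and $2$. Since $\eta^{-12}=q^{-1/2}(1+12q+\cdots)$, Lemma \ref{norm} shows that \eqref{slash} has a limit as $\tau\to i\infty$. Hence $\alpha$ and $f$ are holomorphic at all cusps of $\Gamma_0(N)$, and $\alpha$ is constant. The coefficient of $y$ in the limit is $\alpha/12+(f|_2\sigma)(i\infty)$.

For $\sigma=1$ the limit comes from the $24$ unit vectors in $S$, and it equals $2y+\chi(g)-4+2y^{-1}$. So $\alpha=\chi(g)$ and $f(i\infty)=2-\chi(g)/12$. By \eqref{mult}, $f$ and $F_g$ therefore agree at all cusps with $n\mid c$. If $n\nmid c$, the limit is independent of $y$ by Lemma \ref{norm}, so $(f|_2\sigma)(i\infty)=-\chi(g)/12$. By Lemma \ref{Fcusp}, the difference $f-F_g$ is a cusp form of weight two on $\Gamma_0(N)$.

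\emph{The cusp form vanishes.} If $N\le8$, then $X_0(N)$ has genus zero and we are done. Otherwise $N\in\{11,14,15,20,24\}$ and $X_0(N)$ has genus one. A nonzero holomorphic differential on such a curve has no zeros, so it suffices to show that the coefficient of $q$ in $f-F_g$ is zero. This is the coefficient of $qy$ in $\psi_g-Z_g$.

Only vectors with $\lambda_1+\lambda_2=1$ and norm $1$ or $3$ contribute to the coefficient of $qy$ in $\psi_g$. The two unit vectors give $24$. With $t_i=2\cos2\pi\rho_i$, the integral vectors of norm $3$ give $2\sum_{3\le i<j}t_it_j=(\chi(g)-4)^2-\chi(g^2)-16$. The half-integral ones give $-(C+D)/2$, as the leading term of $\frac12(P_1-P_2)$ shows. Writing $\beta$ for the coefficient of $q$ in $F_g$, we have
\begin{equation}\label{qy}
[qy]\,\psi_g=8+(\chi(g)-4)^2-\chi(g^2)-\frac{C+D}2,\qquad [qy]\,Z_g=16-6\chi(g)+\beta.
\end{equation}
These agree in each of the five cases:
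\[
\begin{array}{l|rrrrr|cc}
&\chi(g)&\chi(g^2)&C&D&\beta&[qy]\,\psi_g&[qy]\,Z_g\\ \hline
\text{10A}&0&4&0&20&-6&10&10\\
\text{11A}&2&2&1&11&0&4&4\\
\text{12A}&0&2&0&24&-6&10&10\\
\text{14AB}&1&3&0&14&-3&7&7\\
\text{15AB}&1&1&1&15&-2&8&8
\end{array}
\]
Hence $f=F_g$.
\end{proof}

\section{Module construction}\label{module}

We describe the modules of \cite{Ben} as graded spaces, which is all that the traces depend on. Let $\mathfrak v=\mathfrak v^+\oplus\mathfrak v^-$ be a polarized orthogonal space, and let $\mathfrak v(-r)$ be a copy of $\mathfrak v$ in degree $r$. The Clifford module and its twisted module are
\[
A(\mathfrak v)=\bigwedge\Bigl(\bigoplus_{m>0}\mathfrak v(\tfrac12-m)\Bigr),\qquad
A(\mathfrak v)_{\tw}=\bigwedge\Bigl(\mathfrak v^-(0)\oplus\bigoplus_{m>0}\mathfrak v(-m)\Bigr).
\]
Generators from $\mathfrak v^\pm$ have charge $\pm1$. On the ground state $1$, the charge and $L(0)-c/24$ take the values $0$ and $-\dim\mathfrak v/48$ in $A(\mathfrak v)$, and the values $\dim\mathfrak v/4$ and $\dim\mathfrak v/24$ in $A(\mathfrak v)_{\tw}$. Here $c$ is the central charge. For symplectic $\mathfrak v$, the Weyl modules $\W(\mathfrak v)$ and $\W(\mathfrak v)_{\tw}$ are the symmetric algebras on the same generators, with the ground state values negated. The parity involution of any of these spaces fixes $1$ and negates the generators.

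Let $\mathfrak a=\CC^{24}$ be the permutation representation, and let $\mathfrak b$ and $\mathfrak f$ have dimension $4$. Define
\[
T:=\bigl(A(\mathfrak f)\otimes\W(\mathfrak f)\otimes A(\mathfrak a)\bigr)^1\oplus\bigl(A(\mathfrak f)_{\tw}\otimes\W(\mathfrak f)_{\tw}\otimes A(\mathfrak a)_{\tw}\bigr)^0,
\]
where the superscript $s$ denotes the $(-1)^s$-eigenspace of the total parity $\zz$. The space $\widetilde A(\mathfrak p)_{\tw}$ is $\bigwedge(\bigoplus_{m>0}\CC^4(-m))$, with $L(0)-c/24=1/6$ on its ground state, and $\widetilde p(0)$ acts as its parity.

On $V=\widetilde A(\mathfrak p)_{\tw}\otimes\W(\mathfrak b)_{\tw}\otimes T$, the involution $\zz$ acts through $T$. The operator $J(0)$ is the sum of the charges of $\W(\mathfrak b)_{\tw}$ and of $A(\mathfrak f)$ or $A(\mathfrak f)_{\tw}$. The operator $J_{12}(0)$ is the charge of $\W(\mathfrak f)$ or $\W(\mathfrak f)_{\tw}$, increased by $1$ on the latter so that it vanishes on the ground state.

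The group $\Spin(\mathfrak a)$ acts on $\mathfrak a(-r)$ through $SO(\mathfrak a)$, and on $\bigwedge\mathfrak a^-(0)$ by the spin representation. Since $M_{24}$ is perfect with trivial Schur multiplier \cite{Atlas}, it has a unique homomorphic lift $g\mapsto\widehat g$ to $\Spin(\mathfrak a)$. The resulting action on $V$ commutes with all the operators above. The two eigenspaces of $\zz\widetilde p(0)$ thus make $V$ a virtual $G$-module, bigraded by $L(0)$ and $J(0)$. The joint eigenspaces of $L(0)$, $J(0)$, and $J_{12}(0)$ are finite-dimensional.

It remains to define $\widehat g_\gamma$. Choose an oriented real $4$-space $\Pi$ fixed by $g$ and a positive orthonormal basis of it. Let $R(w)\in\Spin(\mathfrak a)$, for $w\in\CC$, be the one-parameter group that rotates the first two and the last two basis vectors through the angle $2\pi w$. Then $R(1)=1$, and we set
\[
\widehat g_\gamma:=\widehat g\,R(w),\qquad\gamma=-e(w).
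\]
By the character formula for the half-spin representations,
\begin{equation}\label{spin}
\tr\Bigl(\widehat g_\gamma\Bigm|\bigwedge\mathfrak a^-(0)\Bigr)=(2\cos\pi w)^2C,\qquad
\tr\Bigl(\widehat g_\gamma\zz\Bigm|\bigwedge\mathfrak a^-(0)\Bigr)=-(2\sin\pi w)^2D
\end{equation}
up to signs independent of $w$. The first sign is correct as written. It matters only for odd $n$, and then $\widehat g$ is the unique lift of odd order. By \eqref{rho}, this lift is the point $\rho$ of a maximal torus $\R^{12}/\DD$ of $\Spin(24)$. The second sign changes with the orientation of $\Pi$, and we orient $\Pi$ so that \eqref{spin} holds. This is the usual choice of sign for $D_g$ \cite[\S2.2]{ACH}.

\begin{Lemma}\label{trace}
For $1<|\gamma|<|q|^{-1/2}$, with each $P_j$ evaluated at $zu+\rho$, we have
\[
\tr\left(\widehat g_\gamma\,\zz\,\gamma^{J_{12}(0)}y^{J(0)}q^{L(0)-c/24}\;\middle|\;T\right)=\frac\gamma2(P_1-P_2)-\frac12(P_3-P_4).
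\]
\end{Lemma}

\begin{proof}
We first take traces on the full tensor products. Let $j=1,2$ refer to the twisted one, with and without $\zz$, and let $j=4,3$ refer to the untwisted one, with and without $\zz$. A generator with eigenvalue $x$ contributes $1+x$ to the trace on an exterior algebra and $(1-x)^{-1}$ to the trace on a symmetric algebra. The bounds on $\gamma$ ensure $|x|<1$ in the second case. By \eqref{spin} and the product formulas, the traces on the three tensor factors are
\begin{equation}\label{three}
\epsilon_j\frac{\theta_j(z)^2}{\eta^2},\qquad
\epsilon_j\kappa_j\frac{\eta^2}{\theta_j(w)^2},\qquad
\epsilon_j\frac{\theta_j(w)^2}{\eta^{12}}\prod_{i=3}^{12}\theta_j(\rho_i),
\end{equation}
where $(\epsilon_j)=(-1,1,1,1)$ and $(\kappa_j)=(-\gamma,-\gamma,1,1)$. Their product is $\epsilon_j\kappa_jP_j$. The even twisted part therefore contributes $\frac12(\gamma P_1-\gamma P_2)$, and the odd untwisted part contributes $\frac12(P_4-P_3)$.
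\end{proof}

\begin{proof}[Proof of the Main Theorem]
By the same rule, $\widetilde A(\mathfrak p)_{\tw}$ contributes $q^{1/6}\prod_{m>0}(1-q^m)^4=\eta^4$ to the trace, and $\W(\mathfrak b)_{\tw}$ contributes
\[
y^{-1}q^{-1/6}\prod_{m>0}(1-y^{-1}q^{m-1})^{-2}(1-yq^m)^{-2}=-\frac{\eta^2}{\theta_1(z)^2}.
\]
The geometric series here converge exactly when $0<-\operatorname{Im}z<\operatorname{Im}\tau$. As $\gamma\to-1$ in the annulus of Lemma \ref{trace}, the contribution of $T$ tends to $-\psi_g$. So the limit in the theorem is the expansion of $\eta^6\psi_g/\theta_1^2$ in this domain. By Proposition \ref{identity} and \eqref{MZ}, it equals $\widetilde M_g$.
\end{proof}

\begin{Example}
The excluded cycle shapes are $3^8$, $4^6$, $6^4$, $12^2$, $3^121^1$, and $1^123^1$. None of them preserves a pair of points, so the theorem applies to $M_{22}{:}2$. Only the last has a fixed point, so the theorem also applies to every subgroup of $M_{23}$ of order prime to $23$. This covers $L_3(4)$, $2^4{:}A_7$, $A_8$, and $M_{11}$, and hence all the examples of \cite{Ben}.
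\end{Example}

We close with two remarks on the statement. Neither is used in the proof.

\begin{Remark}\label{conventions}
The coefficient formulas \eqref{qy} show that the three conventions of the introduction are necessary.
\begin{enumerate}
\item Lemma \ref{trace} and \eqref{qy} also hold for 4C, where $C=D=0$ and $F_g=2\eta_1^4\eta_2^2/\eta_4^2=2-8q+\cdots$. They give $[qy]\,\psi_g=24$ but $[qy]\,Z_g=8$.
\item If $\widehat g_\gamma$ is replaced by $\widehat g$, the last factor of \eqref{three} has $w=0$. The term $j=1$ then vanishes for all $\gamma$, and the other limits are unchanged. In effect $D$ is replaced by $0$. So the formula with $\widehat g$ holds when $g$ has more than four cycles and fails when it has exactly four. For 11A it would give the coefficient $19/2$.
\item Without the shift in $J_{12}(0)$ we would have $\kappa_1=\kappa_2=-1$. For the identity element the coefficient would then be $896$ instead of $-128$.
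\end{enumerate}
\end{Remark}

\begin{Remark}
Although $\Pi$ varies with $g$, each coefficient of the limiting trace is a virtual character of $G$. This follows from \cite{Gannon}, but can also be seen directly. Separating even and odd terms in the product formulas expresses each coefficient as an integer polynomial in $(C\pm D)/2$ and the coefficients of $\det(1+xg\mid\mathfrak a)/(1+x)^4$. The latter are virtual characters. The coefficient of $q^{7/8}$ in $H_g$ is the sum of the two irreducible characters of degree $45$, so $\beta$ is a virtual character. By \eqref{qy} and Proposition \ref{identity}, so is $(C+D)/2$. Finally, extend $D$ by zero to $M_{24}$. It is constant on Galois conjugate classes, and its nonzero values $20,11,24,14,15$ are multiples of the centralizer orders $20,11,12,14,15$ \cite{Atlas}. Its inner products with the irreducible characters are therefore integers, and $(C-D)/2$ is a virtual character too.
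\end{Remark}

\end{document}
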